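\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Bes}{B^0_{\infty,1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The endpoint rate for removing singularities off the axis
for the 3D axisymmetric Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chae and Wolf showed that an axisymmetric Euler flow has no singularity at $t=0$ in a torus away from the axis if $\int|t|\,\|\omega\|_{L^\infty}dt<\infty$ there. This excludes the rates $|t|^{-\gamma}$ with $\gamma<2$. We reach $\gamma=2$: there is no singularity if
$\|\omega^\theta\|_{L^\infty}+\|v^\theta\omega^r\|_{\Bes}=o(|t|^{-2})$, with no hypothesis on $\omega^z$. The Besov norm can be replaced by the $L^\infty$ norm of $v^\theta(\omega^r,\omega^z)$ if the $W^{2,q}$ norm grows at most polynomially. We also prove an $L^\infty$ criterion which contains that of Chae and Wolf, and one which admits any rate below $|t|^{-4}$ for $\omega^z$. The criteria hold for local solutions of bounded energy. In this class the exponent $2$ is optimal: we construct smooth local solutions without swirl which blow up, although their vorticity exceeds $|t|^{-2}$ only by an arbitrarily slowly diverging factor.

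\noindent{\bf keywords:} Euler equations, axisymmetric solution, local blow-up criterion, endpoint blow-up rate
\end{abstract}

\section{Introduction}

We study the incompressible Euler equations
\begin{equation}\label{euler}
\partial_tv+(v\cdot\nabla)v=-\nabla p,\qquad \nabla\cdot v=0
\end{equation}
on the time interval $(-1,0)$, where $t=0$ is the possible blow-up time. By the theorem of Beale, Kato and Majda \cite{BKM}, a regular solution in $\R^3$ can break down only if $\int\|\omega\|_{L^\infty}dt=\infty$, where $\omega=\nabla\times v$. See \cite{CW3} for a local version and \cite{IK} for quantitative lower bounds.

A solution is axisymmetric if $v=v^re_r+v^\theta e_\theta+v^ze_z$, where the three components and the pressure depend only on $y=(r,z)$ and $t$. Then
\[
\omega^r=-\partial_zv^\theta,\qquad \omega^\theta=\partial_zv^r-\partial_rv^z,\qquad \omega^z=r^{-1}\partial_r(rv^\theta).
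\]
We put $u=(v^r,v^z)$, $\widetilde\omega=(\omega^r,\omega^z)$, $\xi=\omega^\theta/r$, $\Gamma=rv^\theta$, $\Theta=\Gamma^2$ and $D_t=\partial_t+u\cdot\nabla$. The flow of $u$ preserves the measure $r\,dr\,dz$, and
\begin{equation}\label{sys}
D_t\Gamma=0,\qquad D_t\xi=r^{-4}\partial_z\Theta,\qquad
(\partial_r\Theta,\partial_z\Theta)=2r^2v^\theta(\omega^z,-\omega^r).
\end{equation}

Fix $y_*=(r_*,z_*)$ and $0<R_0<r_*$. Let $D_R$ be the disc $|y-y_*|<R$, and let $T_R\subset\R^3$ be the solid torus obtained by rotating it about the axis. Chae and Wolf \cite[Theorem 1.1]{CW1} proved that an axisymmetric solution $v\in C([-1,0);W^{2,q}(\R^3))$, $q>3$, of bounded energy remains regular inside $T_{R_0}$ up to $t=0$ if
\begin{equation}\label{cw}
\int_{-1}^0|t|\,\|\omega(t)\|_{L^\infty(T_{R_0})}\,dt<\infty .
\end{equation}
They asked whether it suffices to impose \eqref{cw} on $\widetilde\omega$.

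Singularities off the axis are now known to exist. Elgindi and Pasqualotto \cite{EP} constructed them from $C^{1,\alpha}$ data. Very recently Shao, Wei and Zhang \cite{SWZ} and Bang, Cheskidov and Hou \cite{BCH} obtained them from smooth data. In \cite{BCH} the singular set is one circle, and along one trajectory the lower limit of $|t|^2|\omega^z|/\log^{\beta}(1/|t|)$ is positive and finite for some $\beta>0$. Our purpose is to examine the rate $|t|^{-2}$, which \eqref{cw} does not reach, and to separate the roles of the three components of $\omega$.

By a \emph{local solution} we mean an axisymmetric solution of \eqref{euler} in $T_{R_0}\times(-1,0)$ with
\[
v\in C([-1,0);W^{2,q}(T_{R_0}))\cap C_w([-1,0];L^2(T_{R_0})),\qquad 2<q<\infty .
\]
The solutions of \cite{CW1} are of this kind, since a solution in $\R^3$ of bounded energy is weakly continuous up to $t=0$. We call $v$ \emph{regular at $t=0$} if $v\in C([-1,0];W^{2,q}(T_R))$ for all $R<R_0$. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(T_{R_0})$, and
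\[
L(t)=\log\frac e{|t|},\qquad P(t)=\int_{-1}^t|s|\,\|v^\theta\widetilde\omega\|_\infty\,ds,\qquad
Q(t)=\int_{-1}^t|s|\,\|v^\theta\omega^r\|_\infty\,ds .
\]
The Besov space $\Bes(\R^3)$ has the norm $\sum_{j\ge-1}\|\Delta_jf\|_{L^\infty}$, and $\Bes(T_{R_0})$ is the space of restrictions with the quotient norm. It lies between $L^\infty$ and every H\"older space.

The component $\omega^\theta$ matters only because it can be carried into the torus from outside. To control this we assume either
\begin{equation}\label{I}
\lim_{t\to0}\ |t|\int_{-1}^t\|\omega^\theta(s)\|_\infty\,ds=0,
\end{equation}
or
\begin{equation}\label{II}
\int_{-1}^0\|u(t)\|_{L^\infty(D_{R_0}\setminus D_{R_*})}\,dt<\infty\quad\text{for some }R_*<R_0 .
\end{equation}
Condition \eqref{I} follows from \eqref{cw}, and also from $\|\omega^\theta\|_\infty=o(|t|^{-2})$. Condition \eqref{II} holds in every small torus around an isolated singular circle. Our main theorem is the following.

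\begin{thm}\label{thm1}
Let $v$ be a local solution satisfying \eqref{I} or \eqref{II}. Then $v$ is regular at $t=0$ if one of the following conditions holds as $t\to0$.
\begin{itemize}
\item[(a)] $\displaystyle |t|\int_{-1}^t\|v^\theta\omega^r(s)\|_{\Bes(T_{R_0})}\,ds\to0$.
\item[(b)] $P(t)=o(L(t))$, and $\|v(t)\|_{W^{2,q}(T_{R_0})}=O(|t|^{-k})$ for some $k<\infty$.
\item[(c)] $(1+P(t))\,e^{c_0Q(t)}=O(L(t))$, where $c_0>0$ is a constant depending only on $q,r_*,R_0$.
\end{itemize}
\end{thm}

In terms of rates, (a) shows that there is no singularity if
\begin{equation}\label{end1}
\|\omega^\theta(t)\|_\infty+\|v^\theta\omega^r(t)\|_{\Bes(T_{R_0})}=o(|t|^{-2}).
\end{equation}
By (b), if the $W^{2,q}$ norm grows at most like some power of $1/|t|$, there is no singularity if
\begin{equation}\label{end2}
\|\omega^\theta(t)\|_\infty+\|v^\theta\widetilde\omega(t)\|_\infty=o(|t|^{-2}).
\end{equation}
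The factor $v^\theta$ can be dropped from the $L^\infty$ conditions when it is bounded, for instance for a solution in $\R^3$ with $rv^\theta(-1)\in L^\infty$.

\begin{rem}
Part (c) contains the theorem of Chae and Wolf, because \eqref{cw} makes $P$ bounded on every smaller torus (see Remark \ref{remG}). It also covers the case in which $Q$ is bounded and $\|v^\theta\omega^z\|_\infty=O(|t|^{-2})$, and, for $0<\varepsilon<1/c_0$, the case
\[
\|v^\theta\omega^r\|_\infty\le\varepsilon|t|^{-2}L^{-1},\qquad \|v^\theta\omega^z\|_\infty\le C|t|^{-2}L^{-c_0\varepsilon}.
\]
The closest earlier work is \cite{CW2}, on the Boussinesq system in the whole plane. There blow-up is excluded if $|t|^2L\|\nabla\theta\|_{L^\infty}$ is small, or if $|t|^2\|\nabla\theta\|_{L^\infty}$ is bounded and the vorticity satisfies a BKM condition. Part (c) is a local and anisotropic form of these two results. Parts (a) and (b) and the next theorem have no counterpart in \cite{CW2}. For earlier criteria in the whole space with the vorticity in Besov spaces, see \cite{Ch}.
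\end{rem}

The axial vorticity may grow much faster than $|t|^{-2}$ in the following criterion.

\begin{thm}\label{thm2}
Let $v$ be a local solution satisfying \eqref{I} or \eqref{II}. Suppose that
\[
\|v^\theta\omega^r\|_\infty=O(|t|^{-\gamma_r}),\quad \|v^\theta\omega^z\|_\infty=O(|t|^{-\gamma_z}),\qquad 1\le\gamma_r<2,\quad 2\gamma_r+\gamma_z<6 .
\]
Then $v$ is regular at $t=0$.
\end{thm}

Our last theorem shows that the rate in \eqref{end1} is optimal up to an arbitrarily slowly diverging factor.

\begin{thm}\label{thm3}
Let $\Lambda:(0,1]\to[1,\infty)$ be nonincreasing, with $\Lambda(s)\to\infty$ as $s\to0$. There are a torus $T_{R_0}$ and a smooth local solution with $v^\theta\equiv0$ such that
\[
\|\omega(t)\|_\infty\le\Lambda(|t|)\,|t|^{-2}\qquad(-1\le t<0),
\]
and $v$ is unbounded in $T_R\times(-1,0)$ for every $R>0$. It is the restriction of a solution in $\R^3$ of bounded energy, driven by a force which vanishes in $T_{R_0}$.
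\end{thm}

\begin{rem}
Thus the question of Chae and Wolf about $\widetilde\omega$ has a negative answer for local solutions, while by Theorem \ref{thm1}(c) the answer is positive at isolated singular circles with bounded swirl. Two problems are left open. We do not settle their question for arbitrary unforced solutions in $\R^3$. We also do not know whether \eqref{end2} implies regularity without the growth assumption in (b). By (a) and (b), a counterexample would have to violate \eqref{end1} and to grow faster than every power along a sequence of times.
\end{rem}

The paper is organized as follows. In Section 2 a barrier argument shows that under \eqref{I} large vorticity cannot penetrate into the torus. In Section 3 we prove weighted estimates for the second derivatives, and an $L^p$ estimate for $(\xi,\nabla\Theta)$ in which $\|\nabla u\|_{L^\infty}$ does not appear. Letting $p\to\infty$ as $t\to0$, in the spirit of Yudovich \cite{Yu}, gives (b). Section 4 contains the proofs of Theorems \ref{thm1} and \ref{thm2}; part (a) rests on a transport estimate of Vishik \cite{Vi}. In Section 5 we prove Theorem \ref{thm3} by shooting thin pairs of vortex rings into the torus. Appendix A collects the elliptic estimates.

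In Sections 2--4 and Appendix A, constants $c,c_1,\dots$ depend only on $q,r_*,R_0$. Constants $C,C_1,\dots$ may also depend on the solution and on the radii chosen, but never on $t$. We write $\alpha=1-2/q$, and $\|\cdot\|_p$, $p<\infty$, is the norm of $L^p(D_{R_0},r\,dr\,dz)$. Since $u\in C([-1,0);C^{1,\alpha})$, the equations \eqref{sys} can be integrated along trajectories, and the chain rule applies to their differentiated forms \cite{DL}.

\section{Estimate of the vorticity entering the torus}

The function
\[
H(t)=1+\|\xi(-1)\|_\infty+\int_{-1}^t\|r^{-4}\partial_z\Theta\|_\infty\,ds
\]
bounds $\xi$ on the particles which have never left $D_{R_0}$. By \eqref{sys} and Fubini's theorem,
\begin{equation}\label{HQ}
H(t)\le C\Big(1+\frac{Q(t)}{|t|}\Big),\qquad \int_{-1}^tH\,ds\le C+cQ(t).
\end{equation}
Hence each of the conditions (a), (b), (c), and the hypothesis of Theorem \ref{thm2}, implies $H\le CL/|t|$. In particular,
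\begin{equation}\label{H}
\int_{-1}^0H^{1/2}\,dt<\infty .
\end{equation}

\begin{lem}\label{influx}
Assume \eqref{H}, and \eqref{I} or \eqref{II}. Then for every $R<R_0$
\begin{equation}\label{inf}
|\xi|\le H(t)+C,\qquad |u|\le CH(t)^{1/2},\qquad |\Gamma|\le C\qquad\text{in }D_R\times[-1,0).
\end{equation}
\end{lem}

\begin{proof}
Put $f=(|\xi|-H)_+^{1/2}$. This function is continuous, vanishes at $t=-1$, and is nonincreasing along trajectories in $D_{R_0}$. Suppose that $f(\cdot,t)\le F$ in a disc $B(y,h)\subset D_{R_0}$. Then \eqref{A1} with the radius $\min\{h,(F+H^{1/2})^{-1}\}$ and the energy bound give
\begin{equation}\label{vel}
|u(y,t)|\le A\big(F+H(t)^{1/2}+h^{-1}\big),
\end{equation}
with a constant $A\ge1$.

It suffices to show that $f$ is bounded in $D_R\times[-1,0)$ for every $R<R_0$. Indeed, the first two bounds in \eqref{inf} then follow from the definition of $f$ and from \eqref{vel}. By \eqref{H} they imply:
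\begin{equation}\label{stay}
\begin{gathered}
\text{if $R<R'<R_0$, there is $t_0<0$ such that every trajectory which}\\
\text{is in $D_R$ at a time $t>t_0$ lies in $D_{R'}$ during $[t_0,t]$.}
\end{gathered}
\end{equation}
This gives the bound for $\Gamma$.

If \eqref{II} holds, then for $t_0$ close to $0$ no trajectory can cross the annulus $D_{R_0}\setminus D_{\max\{R,R_*\}}$ after time $t_0$. Hence $f\le\|f(t_0)\|_\infty$ in $D_R\times[t_0,0)$. From now on we assume \eqref{I}.

\emph{Step 1.} Following an idea of \cite{CW1}, let $d(y)=R_0-|y-y_*|$ and $V(t)=\max_y d(y)f(y,t)$. Suppose that $V(t)\ge1$, and let $y$ be a maximum point. Then $f\le2f(y,t)$ in $B(y,d(y)/2)$, and $1/d(y)\le f(y,t)$. At $(y,t)$ we have $f^2\le|\xi|$ and $H\le|\xi|$, so \eqref{vel} gives $|u|f\le5A|\xi|$ there. Following the trajectory through $(y,t)$ backward, we obtain
\[
\limsup_{\varepsilon\downarrow0}\frac{V(t)-V(t-\varepsilon)}{\varepsilon}\le|u(y,t)|f(y,t)\le5A\|\xi(t)\|_\infty .
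\]
Since $V$ is continuous, $V(t)\le1+5A\int_{-1}^t\|\xi\|_\infty ds$. Fix $R<R'<R_0$. By \eqref{I},
\begin{equation}\label{mt}
m(t):=\|f(t)\|_{L^\infty(D_{R'})}=o(|t|^{-1}).
\end{equation}

\emph{Step 2.} Now let $d(y)=R'-|y-y_*|$ and $\delta_0=(R'-R)/2$. For $t_0<0$ put
\[
f_0=1+m(t_0),\qquad \delta(t)=\delta_0+A\int_{t_0}^t\big(f_0+H^{1/2}+3|s|^{-1/2}\big)ds .
\]
By \eqref{H} and \eqref{mt} we can choose $t_0$ so that on $[t_0,0)$
\[
\delta(t)\le2\delta_0,\qquad |t|^{1/2}\le\delta_0/2,\qquad A|t|\,m(t)\le\delta_0/2 .
\]
We claim that in $\overline{D_{R'}}\times[t_0,0)$
\[
f<\overline f:=f_0+g_+,\qquad\text{where}\quad g(y,t)=\frac{\delta(t)-d(y)}{A|t|}.
\]
This is true at $t_0$. If it fails, let $t>t_0$ be the first time at which $f(y,t)=\overline f(y,t)$ for some $y$. Where $d\le\delta_0/2$ we have $g\ge m(t)$, so necessarily $d(y)>\delta_0/2\ge|t|^{1/2}$. In $B(y,|t|^{1/2})$ we have $f\le f_0+g_+(y,t)+|t|^{-1/2}$. Therefore \eqref{vel} yields
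\[
|u(y,t)|<\delta'(t)+Ag_+(y,t).
\]
If $g(y,t)\ge0$, then $y\ne y_*$, and at $(y,t)$
\[
D_tg\ge\frac{\delta'-|u|+Ag}{A|t|}>0 .
\]
If $g(y,t)<0$, then $g_+$ vanishes near $(y,t)$. In both cases, at slightly earlier times on the trajectory through $(y,t)$,
\[
\overline f\le\overline f(y,t)=f(y,t)\le f .
\]
This contradicts the choice of $t$ and proves the claim. In $D_R$ we have $d\ge2\delta_0\ge\delta(t)$, and hence $f\le f_0$.
\end{proof}

\begin{rem}\label{remG}
Under \eqref{cw} the swirl is bounded in every smaller torus. To see this, repeat Step 1 with $f=(1+|\xi|+\Theta)^{1/2}$. We have $D_tf\le C\|\omega\|_\infty$. Interpolation between $\|\Gamma\|_2$ and $\|\nabla\Gamma\|_\infty$ gives $f^2\le C(1+\|\omega\|_\infty)$, and \eqref{vel} holds without $H$. Thus $V(t)\le C+C\int_{-1}^t\|\omega\|_\infty ds$, which is integrable by \eqref{cw}. Since $|u|\le C(1+V)$ in each smaller disc, \eqref{stay} holds, and $\Gamma$ is locally bounded.
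\end{rem}

\section{Local estimates for the derivatives}

In this section we assume \eqref{H} and \eqref{inf}. We write
\[
a(t)=\|\nabla\Theta(t)\|_\infty,\qquad
N_R(t)=\log\big(e+\|u(t)\|_{W^{2,q}(D_R)}+\|\Theta(t)\|_{W^{2,q}(D_R)}\big).
\]
Given $R_1<R_0$, we fix $\mu=H+C$ and $U=CH^{1/2}\ge1$ such that $|\xi|\le\mu$ and $|u|\le U$ in $D_{R_1}$. For $K\ge1$ we use the shrinking weight
\begin{equation}\label{weight}
d(y,t)=\Big(\frac{R_1^2-|y-y_*|^2}{2R_0}-K\int_{t_0}^tU\,ds\Big)_+ .
\end{equation}
It is supported in $\overline{D_{R_1}}$ and satisfies $|\nabla d|\le1$. Where $d>0$, we have $D_td\le-(K-1)U$. For any given $R<R_1$, by \eqref{H} we can choose $t_0$ so that $d$ has a positive lower bound in $D_R\times[t_0,0)$.

The first lemma localizes the estimate of \cite{CW2}, where $\kappa=1/|t|$.

\begin{lem}\label{high}
Let $\kappa\ge1$ be a nondecreasing $C^1$ function on $[-1,0)$. For $R<R'<R_0$,
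\begin{gather}
N_R(t)\le Ce^{c_1Q(t)}\Big(\log\big(e\kappa(t)H(t)\big)+\int_{-1}^t\Big(\kappa+\frac a\kappa\Big)ds\Big),\label{N}\\
\|\nabla u(t)\|_{L^\infty(D_R)}\le CH(t)N_{R'}(t).\label{strain}
\end{gather}
\end{lem}

\begin{proof}
Estimate \eqref{strain} is \eqref{A2} with $h=R'-R$ and $\ell=\min\{h,e^{-N_{R'}/\alpha}\}$.

To prove \eqref{N}, take $R_1\in(R,R_0)$ and the weight \eqref{weight}, with $K$ to be chosen. Fix $t_1\in(t_0,0)$, and define on $[t_0,t_1]$
\[
\Psi(t)=e+\kappa(t_1)+\mu(t_1)+\|d^2\nabla\xi\|_q+\kappa(t)^{-1}\|d^2\nabla^2\Theta\|_q .
\]
If $d=d(y,t)>0$, then $\|\nabla\xi\|_{L^q(B(y,d/2))}\le cd^{-2}\Psi$. We apply \eqref{A2} with $h=d/2$ and $\ell=\min\{h,(d^2/\Psi)^{1/\alpha}\}$. Since
\[
\mu\log(1/d)\le\mu\log\mu+1/d\le\mu\log\Psi+U/d,
\]
we find
\[
|\nabla u(y,t)|\le c_2\big(\mu\log\Psi+U/d\big).
\]
Differentiation of \eqref{sys} gives
\[
|D_t\nabla\xi|\le|\nabla u||\nabla\xi|+c\big(|\nabla^2\Theta|+a\big),\qquad
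|D_t\nabla^2\Theta|\le2|\nabla u||\nabla^2\Theta|+a|\nabla^2u| .
\]
Choose $K=1+c_2$. Then $D_t(d^2)\le-2c_2Ud$, which absorbs the terms containing $U/d$. Hence
\begin{align*}
D_t\big(d^2|\nabla\xi|\big)&\le2c_2\mu\log\Psi\;d^2|\nabla\xi|+cd^2\big(|\nabla^2\Theta|+a\big),\\
D_t\big(d^2|\nabla^2\Theta|\big)&\le2c_2\mu\log\Psi\;d^2|\nabla^2\Theta|+a\,d^2|\nabla^2u| .
\end{align*}
By \eqref{A4}, $\|d^2\nabla^2u\|_q\le C\Psi$. Moreover $a\le(a/\kappa)\Psi$ and $\kappa'\ge0$. Taking $L^q$ norms, we obtain
\[
(\log\Psi)'\le2c_2\mu\log\Psi+C\big(\kappa+a/\kappa\big).
\]
By Gronwall's lemma and \eqref{HQ}, $\log\Psi(t_1)$ is bounded by the right-hand side of \eqref{N} at $t_1$. Finally, $N_R(t_1)\le C\log\Psi(t_1)$, because $u$ and $\Theta$ obey \eqref{inf} and their second derivatives are bounded in $L^q(D_R)$ by $C\Psi^2$.
\end{proof}

\begin{lem}\label{close}
If $\int_{-1}^t\|\nabla u\|_{L^\infty(D_R)}ds=o(L(t))$ for every $R<R_0$, then $v$ is regular at $t=0$.
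\end{lem}

\begin{proof}
We have $D_t|\nabla\Theta|\le|\nabla u||\nabla\Theta|$. Together with \eqref{stay}, this gives $|\nabla\Theta|\le C|t|^{-1/2}$ in $D_R$. Now replace $R_0$ by $R$. On the smaller disc \eqref{II} holds, $a$ is integrable, and $H$ and $Q$ are bounded. Lemma \ref{influx} and \eqref{N} with $\kappa=1$ show that $u$ and $\Theta$ are bounded in $W^{2,q}$ on every smaller disc.

It remains to prove continuity at $t=0$. Multiply $u$, the source $r^{-4}\partial_z\Theta$, and the values of $\Gamma$ and $\xi$ at a time $t_0$ by a cut-off function, and solve the two linear transport equations in \eqref{sys} in $\R^2\times[t_0,0]$. The velocity is bounded in $W^{2,q}$ and the source in $W^{1,q}$, with $q>2$. Hence the solutions belong to $C([t_0,0];W^{2,q})$ and $C([t_0,0];W^{1,q})$, respectively. If $t_0$ is close to $0$, they agree with $\Gamma$ and $\xi$ on a slightly smaller disc, by \eqref{stay}. By weak continuity in $L^2$ and compactness, $u(t)\to u(0)$ locally uniformly. Applying \eqref{A4} to $u(t)-u(t')$, we see that the convergence holds locally in $W^{2,q}$.
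\end{proof}

The next lemma turns a very weak bound for the second derivatives into a gain in the rate.

\begin{lem}\label{Lp}
Suppose that $(1+P)(L+N_R)=o(L^2)$ as $t\to0$, for every $R<R_0$. Then $\|\nabla\Theta(t)\|_{L^\infty(D_R)}\le C|t|^{-7/4}$ for every $R<R_0$.
\end{lem}

\begin{proof}
The hypothesis gives $1+P=o(L)$, so $U\le C(L/|t|)^{1/2}$ by \eqref{HQ}. Let $R<R'<R_1<R_0$. Take the weight \eqref{weight} with $K=1$, bounded below in $D_{R'}$. For $2\le p<\infty$ put $X=\|d\xi\|_p$ and $Y=\|d\nabla\Theta\|_p$. Since $D_td\le0$,
\[
D_t(d|\xi|)\le cd|\nabla\Theta|,\qquad D_t(d|\nabla\Theta|)\le a\,d|\nabla u| .
\]
In the second inequality we have placed $\nabla\Theta$, rather than $\nabla u$, in $L^\infty$. By \eqref{A3},
\[
X'\le cY,\qquad Y'\le cp\,a\,(X+U).
\]
Fix $t_1\in(t_0,0)$ and $\eta\in(0,1)$, and let $\kappa=\eta/|t|$. On $[t_0,t_1]$ the function $\Psi=U(t_1)+X+Y/\kappa$ satisfies $\Psi'\le c(\kappa+pa/\kappa)\Psi$. Therefore, at $t=t_1$,
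\[
Y\le\kappa\Psi\le C_\eta|t|^{-3/2}L^{1/2}\exp\Big(c_3\Big(\eta L+\frac{pP}{\eta}\Big)\Big),
\]
where $c_3\ge1$ and $C_\eta$ are independent of $p$ and $t_1$. We choose
\[
\eta=\frac1{16c_3},\qquad p=\frac{\eta^2L(t_1)}{1+P(t_1)} .
\]
Then $p\ge2$ for $t_1$ close to $0$, and $Y(t_1)\le C|t_1|^{-5/3}$. For $y\in D_R$ and $\ell\le R'-R$, averaging over $B(y,\ell)$ and Morrey's inequality give
\[
|\nabla\Theta(y,t_1)|\le C\ell^{-2/p}Y(t_1)+C\ell^\alpha e^{N_{R'}(t_1)} .
\]
Take $\ell=(R'-R)e^{-N_{R'}(t_1)/\alpha}$. By hypothesis $N_{R'}(t_1)/p=o(L(t_1))$, so $\ell^{-2/p}=|t_1|^{-o(1)}$. The assertion follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

In all cases \eqref{H} holds, so Lemma \ref{influx} and the results of Section 3 are available.

\begin{proof}[Proof of Theorem \ref{thm2}]
Increasing the exponents if necessary, we may assume $1<\gamma_r<2<\gamma_z$. Then $Q$ is bounded, $H\le C|t|^{1-\gamma_r}$ and $a\le C|t|^{-\gamma_z}$. With $\kappa=|t|^{-\gamma_z/2}$, Lemma \ref{high} gives
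\[
N_R\le C|t|^{1-\gamma_z/2},\qquad \|\nabla u\|_{L^\infty(D_R)}\le C|t|^{2-\gamma_r-\gamma_z/2}.
\]
The last exponent is greater than $-1$, and Lemma \ref{close} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Here $N_R\le CL$ and $1+P=o(L)$. By Lemma \ref{Lp}, $|v^\theta\widetilde\omega|\le C|t|^{-7/4}$ in $D_R$ for each $R<R_0$. By \eqref{inf}, condition \eqref{II} holds with $R$ in place of $R_0$. We conclude by Theorem \ref{thm2} with $\gamma_r=\gamma_z=7/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(c)]
Let $c_0=c_1+1$. Since $P\le CL$, estimate \eqref{N} with $\kappa=1/|t|$ gives $N_R\le Ce^{c_1Q}L$.

If $Q(t)\to\infty$, then $(1+P)(L+N_R)\le Ce^{-Q}L^2=o(L^2)$. So Lemma \ref{Lp} applies, and we finish as in (b).

Otherwise $Q$ is bounded, and $H\in L^1(-1,0)$ by \eqref{HQ}. Then \eqref{strain} gives
\[
\int_{-1}^t\|\nabla u\|_{L^\infty(D_R)}\,ds\le C\int_{-1}^tHL\,ds=o(L(t)),
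\]
and Lemma \ref{close} applies.
\end{proof}

For part (a) we use the following estimate of Vishik \cite{Vi}; see also \cite[Theorem 3.18]{BCD}. If $\overline u$ is a divergence-free Lipschitz field in $\R^3$ and $\partial_tf+\overline u\cdot\nabla f=0$, then, with an absolute constant,
\begin{equation}\label{vishik}
\|f(t)\|_{\Bes}\le c\Big(1+\int_s^t\|\nabla\overline u\|_{L^\infty}d\tau\Big)\|f(s)\|_{\Bes},\qquad s<t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
We regard $u$ as the divergence-free field $v^re_r+v^ze_z$ in $T_{R_0}$. Its curl is $r\xi e_\theta$. Put
\[
G(t)=1+\int_{-1}^t\|v^\theta\omega^r\|_{\Bes(T_{R_0})}ds .
\]
Then $|t|G\to0$ and $H\le CG$. Fix $R<R_2<R_1<R_0$, let $U$ be as in Section 3, and choose $t_0$ with $\int_{t_0}^0U\,dt<R_2-R$. For $\rho\in[R_2,R_1]$ let $T_\rho(t)$ be the torus of radius $\rho-\int_{t_0}^tU\,ds$. It contains $T_R$, and a trajectory which is in $T_\rho(t)$ at time $t$ is in $T_\rho(s)$ at every time $s\in[t_0,t]$. Set
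\[
\sigma_\rho(t)=\|\nabla u(t)\|_{L^\infty(T_\rho(t))}.
\]
We claim that for $R_2\le\rho<\rho'\le R_1$ and $h=\rho'-\rho$,
\begin{equation}\label{volterra}
\sigma_\rho(t)\le C_1h^{-2}G(t)+C_1\int_{t_0}^tG\,\sigma_{\rho'}\,ds,
\end{equation}
with $C_1$ independent of $\rho$ and $\rho'$.

Write $ru=\nabla^\perp\psi$ in $D_{R_0}$, with $\psi(y_*,t)=0$. Let $\zeta(\cdot,t)$ be an axisymmetric cut-off function, equal to $1$ in $T_{\rho+h/2}(t)$ and supported in $T_{\rho'}(t)$, with $|\nabla^j\zeta|\le Ch^{-j}$ for $j=1,2$. The field $\overline u=r^{-1}\nabla^\perp(\zeta\psi)$ is divergence free in $\R^3$, and
\[
\|\nabla\overline u\|_{L^\infty}\le C\big(\sigma_{\rho'}+h^{-2}U\big).
\]
Fix an axisymmetric $\chi\in C_c^\infty(T_{R_0})$ equal to $1$ in $T_{R_1}$, and solve
\[
\partial_t\overline\xi+\overline u\cdot\nabla\overline\xi=-2\chi r^{-2}v^\theta\omega^r,\qquad \overline\xi(t_0)=\chi\xi(t_0).
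\]
Then $\overline\xi$ is supported in $\supp\chi$, satisfies $|\overline\xi|\le CG$, and equals $\xi$ in $T_{\rho+h/2}(t)$. Multiplication by a test function is bounded in $\Bes$. Hence Duhamel's formula, \eqref{vishik} and Fubini's theorem give
\[
\|\overline\xi(t)\|_{\Bes}\le CG(t)+C\int_{t_0}^tG\,\|\nabla\overline u\|_{L^\infty}ds
\le Ch^{-2}G(t)+C\int_{t_0}^tG\,\sigma_{\rho'}\,ds .
\]
Let $w=\curl(-\Delta)^{-1}(r\overline\xi e_\theta)$. Since the support of $\overline\xi$ lies in a fixed compact set, $\|w\|_{L^\infty}\le CG$ and $\|\nabla w\|_{L^\infty}\le C\|\overline\xi\|_{\Bes}$. The difference $u-w$ is harmonic in $T_{\rho+h/2}(t)$ and bounded there by $CG$. Its gradient in $T_\rho(t)$ is therefore at most $Ch^{-1}G$. This proves \eqref{volterra}.

Choose $t_1\ge t_0$ such that $C_1|t|G(t)\le1/8$ on $[t_1,0)$. For $t_2\in(t_1,0)$ let
\[
S(\rho)=\sup_{t_1\le t\le t_2}|t|\,\sigma_\rho(t)\le S(R_1)<\infty .
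\]
Since $|t|\int_{t_1}^t|s|^{-2}ds\le1$, inequality \eqref{volterra} gives
\[
S(\rho)\le C(\rho'-\rho)^{-2}+\tfrac18S(\rho'),
\]
with $C$ independent of $t_2$. Iterating along $\rho_n=R_1-2^{-n}(R_1-\rho)$, we obtain $S(\rho)\le C(R_1-\rho)^{-2}$. Thus $\sigma_\rho\le C_\rho/|t|$ for each $\rho<R_1$. We insert this bound into \eqref{volterra} and use $G=o(1/|t|)$. It follows that
\[
\|\nabla u(t)\|_{L^\infty(T_R)}\le\sigma_{R_2}(t)=o(1/|t|),
\]
and Lemma \ref{close} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section all flows are defined in $\R^3$, have no swirl, and have $\xi$ odd in $z$. Thus $v^r$ is even and $v^z$ is odd in $z$. Smooth solutions with compactly supported vorticity exist globally in time, also in the presence of a smooth compactly supported force with the same symmetries \cite{UY}. Norms are taken in $\R^3$, and $c$ denotes positive absolute constants.

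We need a virial identity. Moments of this type have been used for anti-parallel flows in \cite{CJ,GMT}; here we combine two of them so as to control the whole energy. Let $v$ be such a field, decaying like $|x|^{-3}$, and put $w=-\omega^\theta=\partial_rv^z-\partial_zv^r$. All integrals below are over $\{r>0,\ z>0\}$ with respect to $dr\,dz$. Integrating by parts and using $\partial_r(rv^r)=-r\partial_zv^z$, we find
\[
\int v^zw\le-\int\frac{(v^r)^2}r,\qquad \int r^2v^zw=-\int r(v^z)^2,\qquad \int2zr\,v^rw=\int r\big((v^r)^2-(v^z)^2\big).
\]
In the first relation we have dropped the boundary term $-\frac12\int_0^\infty v^z(0,z)^2dz$. With $\varphi=z(r^2+8)$ it follows that
\begin{equation}\label{virial}
\begin{aligned}
\int(v\cdot\nabla\varphi)\,w&\le\int\Big(r-\frac8r\Big)(v^r)^2-2\int r(v^z)^2\\
&\le-\frac1{4\pi}\|v\|_{L^2}^2+\frac1{2\pi}\|v\|_{L^2(\{r>2\})}^2 .
\end{aligned}
\end{equation}

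Let $y_0=(1,0)$, and let $\mathcal K$ be the disc $|y-y_0|\le1/2$.

\begin{lem}\label{exit}
There is an absolute constant $c_*$ with the following property. Let $M\ge2$ and $0<\lambda\le1$, and let $\ell>0$ be sufficiently small in terms of $M$ and $\lambda$. Let $\xi_1,\xi_2$ be smooth, odd in $z$ and compactly supported in $\{r>0\}$, with
\[
\|\xi_1\|_{L^1\cap L^\infty}\le M,\qquad \supp\xi_1\subset\{r\le M\},\qquad \|\xi_2\|_{L^\infty}\le M\ell^{-2}.
\]
Suppose that in $\{z>0\}$ the function $w_2=-r\xi_2$ is nonnegative, is supported in $B((1,\ell),\ell/2)$, and has $\int w_2=\lambda$. Then, in the unforced flow with initial value $\xi_1+\xi_2$, some particle of $\supp\xi_2$ leaves $\mathcal K$ within the time $\tau=c_*\ell/\lambda$.
\end{lem}

\begin{proof}
Let $\xi_1(t)$ and $\xi_2(t)$ be transported by the flow, and let $v_1,v_2$ be the corresponding velocities, so that $v=v_1+v_2$. Suppose that $\supp\xi_2(t)\subset\mathcal K$ for $0\le t\le\tau$. Constants $C$ depend on $M$ and $\lambda$, but not on $\ell$.

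The measure $w_2\,dr\,dz$ is transported, and the plane $z=0$ is invariant. Hence
\[
I(t)=\int\varphi\,w_2
\]
satisfies $0\le I\le c\lambda$, $I(0)\le c\lambda\ell$ and $I'=\int(v\cdot\nabla\varphi)w_2$. With $\omega_2=r\xi_2e_\theta$, the Biot--Savart law gives
\begin{equation}\label{v2}
\|v_2\|_{L^\infty}\le c\|\omega_2\|_{L^\infty}^{2/3}\|\omega_2\|_{L^1}^{1/3}\le C\ell^{-4/3},\qquad
|v_2(x)|\le c|x|^{-3}I\quad\text{for }r\ge2 .
\end{equation}
For the second bound, pair each source point with its reflection in the plane $z=0$ and use the oddness of $\xi_2$.

As long as $\supp\xi_1\subset\{r\le M+1\}$, we have $\|v_1\|_{L^\infty}+\|\nabla v_1\|_{L^6}\le C$, and so $|v|\le C$ for $r\ge2$. For small $\ell$ this inclusion therefore holds throughout $[0,\tau]$. By Morrey's inequality and oddness, $|v_1^z|\le C|z|^{1/2}$. Consequently,
\begin{equation}\label{cross}
\Big|\int(v_1\cdot\nabla\varphi)\,w_2\Big|\le C\int z^{1/2}w_2\le CI^{1/2}.
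\end{equation}

At $t=0$ the circulation of $v_2$ around each circle with centre $(1,\ell)$ and radius in $(\ell/2,\ell)$ has modulus $\lambda$. Thus $\|v_2(0)\|_{L^2}\ge c\lambda$. From $\partial_t\omega_2=\curl(v\times\omega_2)$ we get
\[
\Big|\frac12\frac d{dt}\|v_2\|_{L^2}^2\Big|=\Big|\int_{\R^3}v_2\otimes v_2:\nabla v_1\,dx\Big|\le C\|v_2\|_{L^2}^{5/3}\|v_2\|_{L^\infty}^{1/3}.
\]
Hence $\|v_2\|_{L^2}^{1/3}$ changes by at most $C\ell^{-4/9}\tau$, which tends to $0$ with $\ell$. So $\|v_2\|_{L^2}\ge c\lambda$ on $[0,\tau]$, with a smaller absolute constant. Now \eqref{virial} for $v_2$, together with \eqref{v2} and \eqref{cross}, gives
\[
I'\le-c\lambda^2+cI^2+CI^{1/2}.
\]
For small $\ell$ we have $I(0)$ so small that $I$ decreases and $I'\le-c\lambda^2/2$ on $[0,\tau]$. Since $I(0)\le c\lambda\ell$, this contradicts $I(\tau)\ge0$ if $c_*$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
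Fix $\zeta\in C_c^\infty(B((0,1),1/4))$ with $\zeta\ge0$ and integral $1$, and put $\Phi(r,z)=\int_{|z|}^\infty\zeta(r,z')\,dz'$. This function is smooth, compactly supported and even in $z$, and $-\partial_z\Phi=\zeta$ for $z>0$. Let $\lambda_n=2^{-n}$. We start with the fluid at rest at a time $t_1$, and proceed by induction.

Suppose that the flow is defined up to time $t_n$. During $[t_n,t_n+\varepsilon_n]$ we apply the force
\[
\eta_n'(t)\,\frac{\lambda_n}{\ell_n}\,\Phi\Big(\frac{r-1}{\ell_n},\frac z{\ell_n}\Big)e_r,
\]
where $\eta_n$ increases smoothly from $0$ to $1$ and is constant near both ends of the interval. Then we let the fluid move freely for the time $\tau_n=c_*\ell_n/\lambda_n$, and set $t_{n+1}=t_n+\varepsilon_n+\tau_n$.

The force adds to $\xi$ a part $\xi_2$ with $|\xi_2|\le C\lambda_n\ell_n^{-2}$, where $C$ depends only on $\zeta$. In $\{z>0\}$ the function $-r\xi_2$ is nonnegative and has integral $\lambda_n$ at the end of the forcing. The previous part $\xi_1$ is only transported. While the force acts, the velocity is bounded independently of $\varepsilon_n$, provided $\varepsilon_n$ is small. We can therefore choose first $M$, in terms of $\xi(t_n)$ and $\zeta$, then $\ell_n$, and then $\varepsilon_n\le\tau_n$ so small that particles move by less than $\ell_n/4$ during the forcing. Then Lemma \ref{exit} applies at time $t_n+\varepsilon_n$. We also take $\ell_n<1/16$ so small that
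\[
\tau_1\le\tfrac14,\qquad \tau_n\le\tfrac12\tau_{n-1},\qquad \Lambda(4\tau_n)\ge C_*2^n,
\]
where $C_*$ is a constant, depending only on $\zeta$, which is determined below.

Translate time so that $t_n\to0$. Then $|t_n|\le4\tau_n\le1$, and we extend the flow by zero to $[-1,t_1]$. The $n$th force has norm at most $C\lambda_n$ in $L^1_tL^2_x$. Hence the energy is bounded, and $v$ is weakly continuous in $L^2$ up to $t=0$. For $t_n\le t\le t_{n+1}$ and $r\le2$,
\[
|\omega|\le C\sum_{k\le n}\frac{\lambda_k}{\ell_k^2}=Cc_*^2\sum_{k\le n}\frac{2^k}{\tau_k^2}\le\frac{C_*2^n}{(4\tau_n)^2}\le\frac{\Lambda(|t|)}{|t|^2}.
\]

By Lemma \ref{exit}, in the $n$th stage a particle crosses the annulus $\frac14\le|y-y_0|\le\frac12$ within the time $\tau_n$. So there are points $y_n$ in this annulus and times $s_n\to0$ with $|v(y_n,s_n)|\ge1/(4\tau_n)$. Let $y_*$ be an accumulation point of $(y_n)$, and let $R_0=1/8$. The force is supported in $|y-y_0|<1/8$, so it vanishes in $T_{R_0}$. The restriction of $v$ to $T_{R_0}$ has all the asserted properties.
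\end{proof}

\appendix
\section{Local elliptic estimates}

\begin{lem}
Let $u\in W^{2,q}(D_{R_0})$ satisfy $\partial_r(ru^r)+\partial_z(ru^z)=0$, and let $r\xi=\partial_zu^r-\partial_ru^z$. If $B=B(y,h)\subset D_{R_0}$ and $0<\ell\le h$, then
\begin{gather}
|u(y)|\le c\big(h\|\xi\|_{L^\infty(B)}+h^{-1}\|u\|_{L^2(B)}\big),\label{A1}\\
|\nabla u(y)|\le c\Big(\Big(1+\log\frac h\ell\Big)\|\xi\|_{L^\infty(B)}+\ell^\alpha\|\nabla\xi\|_{L^q(B)}+h^{-1}\|u\|_{L^\infty(B)}\Big).\label{A2}
\end{gather}
If $d=\big(\lambda-|y-y_*|^2/(2R_0)\big)_+$ with $0<\lambda<R_0/2$, and $S=\{d>0\}$, then
\begin{gather}
\|d\nabla u\|_p\le cp\big(\|d\xi\|_p+\|u\|_{L^\infty(S)}\big),\qquad 2\le p<\infty,\label{A3}\\
\|d^2\nabla^2u\|_q\le c\big(\|d^2\nabla\xi\|_q+\|\xi\|_{L^\infty(S)}+\|u\|_{L^\infty(S)}\big),\label{A4}
\end{gather}
where $c$ is independent of $p$ and $\lambda$.
\end{lem}

\begin{proof}
Regard $u$ as a divergence-free field in $\R^3$ with curl $r\xi e_\theta$. Let $\mathcal B$ be the ball of radius $h$ around a point $x$ with coordinates $y$. Its projection to the $(r,z)$-plane lies in $B$, and $\|u\|_{L^2(\mathcal B)}\le ch^{1/2}\|u\|_{L^2(B)}$. Let $0\le\zeta\le1$ be a cut-off function in $\mathcal B$, equal to $1$ in $\frac12\mathcal B$, and put $w=\curl(-\Delta)^{-1}(\zeta r\xi e_\theta)$. Then $|w|\le ch\|\xi\|_{L^\infty(B)}$, and $u-w$ is harmonic in $\frac12\mathcal B$. The mean value property gives \eqref{A1} and
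\[
|\nabla(u-w)(x)|\le c\big(\|\xi\|_{L^\infty(B)}+h^{-1}\|u\|_{L^\infty(B)}\big).
\]
Up to a local term, $\nabla w(x)$ is a principal value integral whose kernel is homogeneous of degree $-3$ and has mean zero on spheres. We split it at distance $\ell/2$ from $x$. The outer part gives the logarithmic term. In the inner part we use the cancellation and Morrey's inequality $|\xi(y')-\xi(y)|\le c|y'-y|^\alpha\|\nabla\xi\|_{L^q(B)}$. This proves \eqref{A2}.

For compactly supported planar fields $W$ and $p\ge2$, the Calder\'on--Zygmund inequality reads
\[
\|\nabla W\|_{L^p}\le cp\big(\|\operatorname{div}W\|_{L^p}+\|\curl W\|_{L^p}\big).
\]
The planar divergence of $u$ is $-u^r/r$. Taking $W=du$, we get \eqref{A3}. For \eqref{A4}, take for $W$ the first derivatives of $d^2u$. Since $|\nabla(d^2)|\le2d$ and $|\nabla^2(d^2)|\le c$, the lower order terms are bounded by $c(d|\nabla u|+|\xi|+|u|)$ on $S$, and \eqref{A3} with $p=q$ controls them.
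\end{proof}

\end{document}
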